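\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times,booktabs,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{model}{Model}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Bias}{\mathcal{B}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

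\begin{document}

\begin{center}
{\Large\bf Sharp Rates and the Critical Graph Radius for\\[.15cm]
Regression over Sobolev Spaces via Laplacian Eigenmaps}

\vspace{.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Principal Components Regression with Laplacian Eigenmaps (PCR-LE) fits $n$ responses by least squares on the first $K$ eigenvectors of the Laplacian of a neighborhood graph with radius $\ep$. We determine its worst-case risk over a Sobolev ball of any integer order $s$, up to constants, when the design lies on an unknown closed manifold or in a Lipschitz domain of dimension $m$. For a smooth kernel, and all radii from the connectivity scale up to order $K^{-1/m}$, the risk is of order $K/n+K^{-2s/m}+\ep^{2-m}/n$. Hence PCR-LE attains the minimax rate $n^{-2s/(2s+m)}$ for every $s$ and $m$, with no logarithmic loss. If $s(m-2)\le m$ it does so on graphs of logarithmic degree. Otherwise it does so if and only if $\ep\gtrsim n^{-m/((m-2)(2s+m))}$. For non-smooth kernels the same risk formula holds on a smaller range of radii, which still contains the range previously studied for $s\ge2$. We also show that the PCR-LE goodness-of-fit test is minimax optimal for every $s$ and $m$. This disproves a suspicion of Green, Balakrishnan and Tibshirani that it is suboptimal above dimension four.
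\end{abstract}

\section{Introduction}

Laplacian Eigenmaps \citep{belkin2003} builds features from design points $X_1,\dots,X_n\in\R^d$. It joins points lying within a distance $\ep$ of each other, and returns the lowest eigenvectors $v_1,\dots,v_K$ of the Laplacian of the resulting graph. Suppose that we also observe responses
\begin{equation}\label{eq:model}
Y_i=f_0(X_i)+w_i,\qquad w_i\sim N(0,1).
\end{equation}
Principal Components Regression with Laplacian Eigenmaps (PCR-LE) estimates $f_0$ by the projection $\wh f$ of ${\bf Y}=(Y_1,\dots,Y_n)$ onto these eigenvectors. It tests the hypothesis $f_0=0$ using the norm of $\wh f$.

\citet{green2023} studied this method when $f_0$ has $s$ Sobolev derivatives and the design is drawn from a density on a set $\X$ of dimension $m$. They proved that it attains the minimax rates $n^{-2s/(2s+m)}$ for estimation and $n^{-4s/(4s+m)}$ for testing, under three restrictions.
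\begin{enumerate}
\item For $s\ge2$ the graph must be dense: $\ep\gtrsim n^{-1/(2(s-1)+m)}$, so that degrees grow polynomially in $n$.
\item When $\X$ is a manifold, $s\le3$.
\item For testing, $m\le4$.
\end{enumerate}
Their results are upper bounds, and leave open whether these restrictions belong to the method or to its analysis. We show that the second and third can be dropped, and we replace the first by a weaker condition that is necessary and sufficient.

\subsection{Main contributions}

\paragraph{Rates of convergence: estimation.}
Theorem~\ref{thm:est} gives matching upper and lower bounds on the risk of PCR-LE over the unit Sobolev ball:
\begin{equation}\label{eq:intro}
\sup_{f_0}\E\|\wh f-f_0\|_n^2\;\asymp\;\frac Kn+K^{-2s/m}+\frac{\ep^{2-m}}{n},
\qquad\text{for }\Bigl(\frac{\log n}{n}\Bigr)^{1/m}\lesssim\ep\lesssim K^{-1/m}.
\end{equation}
The first two terms are the variance and squared bias of a classical series estimator. The third is the cost of computing the basis from a random graph. It is harmless when $m\le2$. When $m\ge3$ it singles out the \emph{critical radius}
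\begin{equation}\label{eq:crit}
\ep_\star:=n^{-m/((m-2)(2s+m))}.
\end{equation}
The lower bound in \eqref{eq:intro} holds for all the usual kernels. The upper bound holds on the whole range if the kernel is smooth, and for all the usual kernels once $n\ep^{m+2}K^{2/m}\gtrsim1$.

\paragraph{Rates of convergence: testing.}
Theorem~\ref{thm:test} shows that the PCR-LE test attains the rate $n^{-4s/(4s+m)}$ whenever $m<4s$. It needs neither higher derivatives of the design density, nor boundary conditions on $f_0$, nor a dense graph. For $m\ge4s$, where \citet{green2023} list the minimax rate as unknown, we show that the rate is $n^{-2s/m}$ and is attained with $K=n$. Table~\ref{tbl} summarizes the comparison.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
& \citet{green2023} & This paper\\
\midrule
Optimal estimation on manifolds & $s\le3$ & all $s$\\
Smallest radius for estimation & $n^{-1/(2(s-1)+m)}$, sufficient & $(\log n/n)^{1/m}\vee\ep_\star$, with $\ep_\star$ necessary\\
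Optimal testing & $m\le4$; $s\le3$ on manifolds & all $s$ and $m$\\
\bottomrule
\end{tabular}
\caption{Guarantees for PCR-LE. The second row is for smooth kernels, and $\ep_\star$ is omitted when $m\le2$.}
\label{tbl}
\end{table}

\paragraph{Perspective: averaging the resolvent.}
Earlier analyses compare powers of the graph Laplacian with powers of a population operator. On a sparse graph these are far apart. We work instead with the resolvent of the graph Laplacian, which we split into its average over the design and a fluctuation. The fluctuation is the source of the third term in \eqref{eq:intro}. The average never has to be identified. It is enough to know that it preserves smoothness, and this follows by moving all design points at once along vector fields that preserve their distribution.

\subsection{Related work}

\paragraph{Regression with Laplacian Eigenmaps.}
The closest result since \citet{green2023} is that of \citet{rosa2024}. They use the random walk Laplacian on a manifold, and obtain minimax estimation rates up to logarithmic factors over H\"older classes of any order $\beta$. Their proof also uses a smooth spectral filter. Their bound contains a term like $\ep^{2-m}/n$, but multiplied by logarithms and by $(\ep K^{1/m})^{-4\lceil\beta/2\rceil}$, and it is applied with $\ep$ within logarithmic factors of $K^{-1/m}$. \citet{shi2024a} treat a family of weighted Laplacians on flat domains, under the radius condition of \citet{green2023}, and adapt to $s$. \citet{shi2024b} treat fractional smoothness. We know of no earlier lower bound that identifies the radius PCR-LE requires.

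\paragraph{Other related work.}
Sharp convergence rates for individual eigenpairs are due to \citet{armstrong2023}, for sparse graphs on Poisson clouds of constant intensity, and to \citet{trillos2025}, for denser graphs on manifolds. Both draw on stochastic homogenization, and so do we. Bounding fluctuations by a variance inequality together with a regularity estimate is the strategy of \citet{gloria2011}. Our regularity estimate uses the compactness method of \citet{avellaneda1987}, and a transport map like that of \citet{calder2022}. Smoothness of averaged quantities for point processes has been obtained by expanding in the added points \citep{duerinckx2022}. We instead adapt the classical device of differentiating an elliptic equation along vector fields. Localizing by finite propagation speed goes back to \citet{cheeger1982}.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} gives the models and the method. Section~\ref{sec:main} states the results and outlines the analysis, and Section~\ref{sec:disc} lists what remains open. All proofs are in the appendices.

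\paragraph{Notation.}
We write $\dotp uv_n=n^{-1}\sum_iu_iv_i$, with norm $\|\cdot\|_n$, and identify a function with its vector of values at the design points. The norm of $L^2(P)$ is $\|\cdot\|_P$, and $B(x,r)=\{y\in\X:\|y-x\|<r\}$. Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\X$, $p$, $\eta$ and $s$ unless we say otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nonparametric regression over Sobolev spaces}

The design points are independent draws from a distribution $P$ on $\X$. The responses follow \eqref{eq:model}, with independent errors that are independent of the design. The density $p$ of $P$, relative to volume on $\X$, is Lipschitz and bounded away from $0$ and $\infty$. We use the two models of \citet{green2023}.

\begin{model}[Flat Euclidean]\label{mod:flat}
$\X\subset\R^d$ is open, bounded and connected, with Lipschitz boundary, and $m=d$.
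\end{model}

\begin{model}[Manifold]\label{mod:man}
$\X\subset\R^d$ is a smooth, compact, connected submanifold without boundary, of dimension $m\ge1$.
\end{model}

Throughout, $s\ge1$ is an integer and $H^s(\X)$ is the Sobolev space of order $s$. For estimation, the function class $\mathcal F^s$ is $H^s(\X)$ under Model~\ref{mod:man}. Under Model~\ref{mod:flat} it is the closure $H_0^s(\X)$ of $C_c^\infty(\X)$. In that model, $p\in C^{s-1}$ means that $p$ is the restriction of a $C^{s-1}$ function on $\R^d$.

\subsection{Principal Components Regression with Laplacian Eigenmaps}

Given a kernel $\eta:[0,\infty)\to[0,\infty)$, put $W_{ij}=\eta(\|X_i-X_j\|/\ep)$. The graph Laplacian and its energy are
\[
(Lu)_i=\frac1{n\ep^{m+2}}\sum_jW_{ij}(u_i-u_j),\qquad
\En(u)=\dotp{Lu}u_n=\frac1{2n^2\ep^{m+2}}\sum_{i,j}W_{ij}(u_i-u_j)^2 .
\]
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $L$. Let $\Pi$ be the orthogonal projection onto the first $K$ eigenvectors, with ties broken by any measurable rule depending on the design. The PCR-LE estimator, and the PCR-LE test of level $a$, are
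\[
\wh f=\Pi{\bf Y},\qquad \varphi=\1\bigl\{n\|\wh f\|_n^2\ge K+\sqrt{2K/a}\bigr\}.
\]
We use the following conditions.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $\eta$ is nonincreasing, supported on $[0,1]$ and Lipschitz on $[0,1]$, and $\eta(1/2)>0$.
\item\label{K2} Either $s=1$, or $z\mapsto\eta(\|z\|)$ is $C^{s-1}$ on every Euclidean space.
\end{enumerate}
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $n\ge2$ and $C_0(\log n/n)^{1/m}\le\ep\le c_0K^{-1/m}$, for a large enough constant $C_0$ and a small enough constant $c_0$.
\end{enumerate}
Condition~\ref{K1} is assumed everywhere, and allows the unweighted graph $\eta=\1_{[0,1]}$. The kernel $\eta(r)=(1-r^2)_+^s$ also satisfies \ref{K2}. The lower limit in \ref{P1} has the order of the connectivity threshold.

\section{Minimax Optimality of PCR-LE}\label{sec:main}

\subsection{Estimation with PCR-LE}

Let $\Risk(K,\ep)$ be the supremum of $\E\|\wh f-f_0\|_n^2$ over $f_0\in\mathcal F^s$ with $\|f_0\|_{H^s}\le M$.

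\begin{theorem}\label{thm:est}
Assume Model~\ref{mod:flat} or~\ref{mod:man}, $p\in C^{s-1}$, and \ref{P1}. Then
\[
\Risk(K,\ep)\ge c\Bigl(\frac Kn+M^2K^{-2s/m}+M^2\frac{\ep^{2-m}}n\Bigr).
\]
If in addition \ref{K2} holds, or $n\ep^{m+2}K^{2/m}\gtrsim1$, then
\[
\Risk(K,\ep)\le C\Bigl(\frac Kn+M^2K^{-2s/m}+M^2\frac{\ep^{2-m}}n\Bigr).
\]
The constants do not depend on $M$, except that $C$ may do so when $m\le2$.
\end{theorem}

\begin{corollary}\label{cor:est}
Assume Model~\ref{mod:flat} or~\ref{mod:man}, $p\in C^{s-1}$, and \ref{K2}. Fix $M$, and let $C_0(\log n/n)^{1/m}\le\ep\le c_0n^{-1/(2s+m)}$. Then, with constants that may depend on $M$,
\[
\min_{1\le K\le n}\Risk(K,\ep)\asymp n^{-2s/(2s+m)}+\frac{\ep^{2-m}}n,
\]
and this order is attained at $K=\lfloor n^{m/(2s+m)}\rfloor$. If $s(m-2)\le m$, PCR-LE attains the minimax rate at every such radius. If $s(m-2)>m$, it attains the minimax rate if and only if $\ep\gtrsim\ep_\star$.
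\end{corollary}

Some remarks:
\begin{itemize}
\item \emph{Sparse graphs.} Logarithmic degree suffices for all $s$ when $m\le2$, for $s\le3$ when $m=3$, for $s\le2$ when $m=4$, and only for $s=1$ when $m\ge5$. The critical radius is always of smaller order than $n^{-1/(2(s-1)+m)}$. For $(s,m)=(2,3)$ the required degree falls from $n^{2/5}$ to $\log n$, and for $(s,m)=(2,6)$ it falls from $n^{1/4}$ to $n^{1/10}$.
\item \emph{Non-smooth kernels.} The lower bound in Corollary~\ref{cor:est} does not use \ref{K2}. Nor does the sufficiency of $\ep\gtrsim\ep_\star$ when $m\ge3$ and $s\ge(m+2)/(m-2)$, because then $n\ep_\star^{m+2}K^{2/m}\gtrsim1$. So $\ep_\star$ is also the critical radius of the unweighted graph for all $s\ge2$ when $m\ge6$.
\item \emph{Dense graphs.} Suppose that $s\ge2$ and $\ep\ge n^{-1/(2(s-1)+m)}$. Then Proposition~\ref{prop:upper} below gives $\Risk\le K/n+CM^2K^{-2s/m}$ for every kernel and dimension, with $C$ free of $M$. This extends the manifold estimation theorem of \citet{green2023} to all $s$, and from a bound in probability to a bound in expectation.
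\end{itemize}

\subsection{Testing with PCR-LE}

The next theorem uses neither \ref{K2}, nor $p\in C^{s-1}$, nor a boundary condition.

\begin{theorem}\label{thm:test}
Fix $a,b\in(0,1)$. Assume Model~\ref{mod:flat} or~\ref{mod:man}, and that either \ref{P1} holds or $K=n$. Then $\E_0[\varphi]\le a$. Moreover, there is a constant $C$, depending also on $a$ and $b$, such that $\E_{f_0}[1-\varphi]\le b$ for every $f_0\in H^s(\X)$ with $\|f_0\|_{H^s}\le M$ and
\begin{equation}\label{eq:sep}
\|f_0\|_P^2\ge C\Bigl(M^2K^{-2s/m}+\frac{\sqrt K}n\Bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:test}
Fix $M$, and $a,b\in(0,1)$ with $a+b<1$. Under Model~\ref{mod:flat} or~\ref{mod:man}, the minimax squared separation rate over $\{\|f_0\|_{H^s}\le M\}$ is as follows.
\begin{enumerate}[label=(\roman*)]
\item If $m<4s$, it is $n^{-4s/(4s+m)}$. PCR-LE attains it with $K=\lfloor n^{2m/(4s+m)}\rfloor$ and any radius satisfying \ref{P1}. Such radii exist for all large $n$.
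\item If $m\ge4s$, it is $n^{-2s/m}$. PCR-LE attains it with $K=n$, where the statistic is simply $\|{\bf Y}\|_n^2$.
\end{enumerate}
\end{corollary}

For $4<m<4s$, \citet{green2023} obtained the slower rate $n^{-2s/(2(s-1)+m)}$ and suspected that the test is suboptimal. The test does better because it only has to capture a constant fraction of $f_0$, and first-order information about the graph is enough for that.

\subsection{Analysis of PCR-LE}\label{sec:analysis}

Since $\Pi$ depends only on the design,
\begin{equation}\label{eq:bv}
\Risk(K,\ep)=\frac Kn+M^2\Bias,\qquad
\Bias:=\sup\bigl\{\E\|(I-\Pi)f\|_n^2:f\in\mathcal F^s,\ \|f\|_{H^s}\le1\bigr\}.
\end{equation}
Let $\delta_0$ be the small constant of Lemma~\ref{lem:decay}, and take $c_0\le\delta_0$. Define
\[
h=\delta_0K^{-1/m}\in[\ep,\delta_0],\qquad R=(I+h^2L)^{-1},\qquad A=I-R=h^2LR .
\]
With high probability $\lambda_{K+1}\gtrsim h^{-2}$, and then $\|(I-\Pi)f\|_n\lesssim\|A^sf\|_n$. So the task is to bound $A^sf$.

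Let $\Hs$ be the Hilbert space of $\R^n$-valued functions $U$ of the design, with $\|U\|_\Hs^2=\E\|U\|_n^2$. The sampling map $Jf=(f(X_i))_{i\le n}$ is an isometry from $L^2(P)$ into $\Hs$, so $Q=JJ^*$ is an orthogonal projection. If $U$ is equivariant under relabeling of the points, then
\[
(J^*U)(x)=\E[U_1\mid X_1=x],\qquad\|(I-Q)U\|_\Hs^2=\E\,\Var(U_1\mid X_1).
\]
Finally, put
\begin{equation}\label{eq:omega}
\kappa=\max\Bigl\{m-2,\frac1{2s+1}\Bigr\},\qquad
\omega^2=\frac{h^{2-m}}n\Bigl(\frac h\ep\Bigr)^{\kappa}.
\end{equation}
For $m\ge3$ this is $\omega^2=\ep^{2-m}/n$. In every dimension $\omega\ge1/n$.

\paragraph{Fluctuations of the resolvent.}
The first estimate shows that $Rf$ is close to a deterministic function.

\begin{proposition}\label{prop:fluct}
Under Model~\ref{mod:man} and \ref{P1},
$\|(I-Q)RJf\|_\Hs\le C\omega\min\{\|f\|_{H^1},\,h^{-1}\|f\|_{L^2}\}$.
\end{proposition}

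\paragraph{Regularity of the averaged resolvent.}
The second shows that $\bar A:=J^*AJ$ gains a factor $h$ at the cost of one derivative.

\begin{proposition}\label{prop:avg}
Under Model~\ref{mod:man}, \ref{P1}, \ref{K2} and $p\in C^{s-1}$, we have
$\|\bar Af\|_{H^k}\le Ch\|f\|_{H^{k+1}}$ for $0\le k\le s-1$.
\end{proposition}

\paragraph{Bounds on the bias.}
Iterating these two estimates bounds the bias on a manifold. A localization argument carries the bound over to flat domains.

\begin{proposition}\label{prop:upper}
Under Model~\ref{mod:flat} or~\ref{mod:man}, \ref{P1} and $p\in C^{s-1}$,
\[
\Bias\le C\Bigl(h^{2s}+\omega^2+\omega^2\frac{h^2}{n\ep^{m+2}}\Bigr).
\]
Under \ref{K2} the last term can be omitted.
\end{proposition}

For the lower bound, we show that the sampling noise in $Lf$ oscillates at scale $\ep$, so that the low eigenvectors cannot represent it.

\begin{proposition}\label{prop:lower}
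Under Model~\ref{mod:flat} or~\ref{mod:man}, \ref{P1} and $p\in C^{s-1}$, we have $\Bias\ge c\,(K^{-2s/m}+\ep^{2-m}/n)$.
\end{proposition}

\section{Discussion}\label{sec:disc}

For smooth kernels, Theorem~\ref{thm:est} determines the worst-case risk of PCR-LE throughout the range \ref{P1}. Three questions are not settled here.
\begin{itemize}
\item \emph{Non-smooth kernels on very sparse graphs.} We expect Theorem~\ref{thm:est} to hold without \ref{K2}, but have proved this only when $n\ep^{m+2}K^{2/m}\gtrsim1$. For the unweighted graph, this leaves the critical radius undetermined when $s\ge2$ and either $m\le2$ or $s<(m+2)/(m-2)$.
\item \emph{Large radii.} We keep the upper limit $\ep\lesssim K^{-1/m}$ from earlier work, and do not claim that it is necessary.
\item \emph{Out-of-sample error.} As in \citet{green2023}, the estimation loss is measured at the design points.
\end{itemize}

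\appendix

\section{Preliminary estimates}\label{app:prelim}

\subsection{Regular designs}

In both models $P(B(x,r))\asymp r^m$ for $r\le1$. For $r\le r_0$, each ball $B(x,r)$ lies in a set $U\subset B(x,Cr)$ that is the image of a cube of side $\asymp r$ under one of finitely many bi-Lipschitz charts.

Given $\delta>0$, partition $\X$ into the Voronoi cells $\Omega_\nu$ of a maximal $(\delta\ep/2)$-separated set. They have diameter at most $\delta\ep$ and mass $\asymp(\delta\ep)^m$. Call a finite set of points \emph{$\delta$-regular} if every $\Omega_\nu$ contains between $(1-\delta)nP(\Omega_\nu)$ and $(1+\delta)nP(\Omega_\nu)$ of them. For such a set we define $L$, $\En$ and $\dotp\cdot\cdot_n$ with the normalization $n$, whatever its cardinality. For $B\subset\X$, write $\|u\|_B^2=n^{-1}\sum_{X_i\in B}u_i^2$, and let $\En_B(u)$ be the part of $\En(u)$ with $X_i,X_j\in B$.

\begin{lemma}\label{lem:reg}
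For all sufficiently small $\delta$ and $\ep$, a $\delta$-regular set has the following properties, with constants independent of $\delta$.
\begin{enumerate}[label=(\roman*)]
\item For $\ep\le r\le1$, the ball $B(x,r)$ contains $\asymp nr^m$ points. Also $\|L\|\le C\ep^{-2}$.
\item For $\ep\le r\le r_0$, we have $\inf_{t\in\R}\|u-t\|_{B(x,r)}^2\le Cr^2\En_{B(x,Cr)}(u)$.
\item For every $r$, the sum of $(u_i-u_j)^2$ over pairs with $X_i\in B(x,r)$ and $\|X_i-X_j\|\le3\ep$ is at most $Cn^2\ep^{m+2}\En_{B(x,r+C\ep)}(u)$.
\item There is a constant $K_0$ such that $\lambda_{K+1}\ge cK^{2/m}$ for $K_0\le K\le c\ep^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by counting cells. For (ii), cut the cube parametrizing $U$ into subcubes of side $\asymp\ep$. Take them small enough that points in the images of equal or adjacent subcubes are within $\ep/2$ of each other, and hence joined with weight at least $\eta(1/2)$. For small $\delta$, each image $S$ contains $\asymp n\ep^m$ points. Let $\bar u_S$ be the mean of $u$ on $S$. For equal or adjacent $S,S'$,
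\[
\|u-\bar u_S\|_S^2+\ep^m(\bar u_S-\bar u_{S'})^2\le C\ep^2\En_{S\cup S'}(u).
\]
Now apply to $(\bar u_S)$ the Poincar\'e inequality of a grid of side $\asymp r/\ep$, whose constant is $O(r^2/\ep^2)$.

For (iii), cover $B(x,r)$ by balls of radius $\ep$ with separated centers, and apply (ii) to the concentric balls of radius $4\ep$. For (iv), cover $\X$ by at most $K$ balls of radius $CK^{-1/m}$ with separated centers. By (ii), a vector with mean zero on each ball satisfies $\|u\|_n^2\le CK^{-2/m}\En(u)$. The min-max principle gives the claim.
\end{proof}

Part (iv) is a form of the eigenvalue bound of \citet{green2021}. We fix $\delta$ small enough for Lemmas~\ref{lem:reg} and~\ref{lem:decay}. Let $\G$ be the event that the design is $\delta$-regular, and remains so when any one point is deleted. By Chernoff's bound and a union bound over the cells, we may choose $C_0$ in \ref{P1} so that $\Pb(\G^c\mid X_i)\le n^{-10s}$ for each $i$. In particular,
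\begin{equation}\label{eq:bad}
\E\bigl[\|f\|_n^2\1_{\G^c}\bigr]\le n^{-10s}\|f\|_P^2 .
\end{equation}

\subsection{Sobolev functions}

We use four standard facts. The first two reduce to $\R^m$, by charts or by the extension operator of \citet[Chapter VI]{stein1970}, which is bounded on all $H^k$, $k\ge0$, simultaneously.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\iint_{\|x-y\|\le\ep}(f(x)-f(y))^2\,dP(x)\,dP(y)\le C\ep^{m+2}\|f\|_{H^1}^2$. Hence $\E\,\En(f)\le C\|f\|_{H^1}^2$.
\item\label{S2} For $0<r\le1$, truncating the Fourier transform at frequency $1/r$ gives a linear map $S_r$ such that, for $0\le k\le l\le s$,
\[
\|f-S_rf\|_{L^2}\le Cr^k\|f\|_{H^k},\quad\|S_rf\|_{H^l}\le Cr^{k-l}\|f\|_{H^k},\quad\|S_rf\|_\infty\le Cr^{-m/2}\|f\|_{L^2}.
\]
\item\label{S3} Under Model~\ref{mod:flat}, let $f\in H_0^s(\X)$ and $0\le k\le s$. By Hardy's inequality, the derivatives of $f$ of order $k$ have $L^2$ norm at most $Cr^{s-k}\|f\|_{H^s}$ on the set of points within distance $r$ of $\partial\X$.
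\item\label{S4} For each $N\ge1$, rescaling and translating one bump in a chart gives $\psi_1,\dots,\psi_N\in C_c^\infty(\X)$ with values in $[0,1]$ and the following properties, where $r\asymp N^{-1/m}$. Each equals $1$ on a ball of radius $r$. The supports have diameter at most $Cr$ and are at distance at least $r$ from each other. Derivatives of order $k\le s$ are bounded by $Cr^{-k}$.
\end{enumerate}

\subsection{The non-local Laplacian}

Let $L_\ep=J^*LJ$, so that
$L_\ep f(x)=\frac{n-1}{n\ep^{m+2}}\int\eta(\|x-y\|/\ep)(f(x)-f(y))\,dP(y)$.
Let $\xi_f=LJf-JL_\ep f=(I-Q)LJf$. Given $X_1$, the first entry of $\xi_f$ is a sum of independent centered terms. So by \ref{S1},
\begin{equation}\label{eq:xi}
\|\xi_f\|_\Hs^2=\frac{n-1}{n^2\ep^{2m+4}}\,\E\,\Var\bigl(W_{12}(f(X_1)-f(X_2))\mid X_1\bigr)\le\frac{C\|f\|_{H^1}^2}{n\ep^{m+2}} .
\end{equation}

\begin{lemma}\label{lem:nonlocal}
Let $p\in C^{s-1}$, $2\le k\le s$, and let $\ep$ be small. Under Model~\ref{mod:man}, $\|L_\ep f\|_{H^{k-2}}\le C\|f\|_{H^k}$. Under Model~\ref{mod:flat}, the same holds for $f$ supported in a fixed compact subset of $\X$.
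\end{lemma}

\begin{proof}
By density and a partition of unity, we may assume that $f$ is smooth and supported well inside a smooth chart $\Psi$. We work in its coordinates. Put $F(x,y)=\int_0^1D\Psi(x+\tau y)\,d\tau$ and $z=(F^\top F)^{1/2}y$. Then $\|\Psi(x+y)-\Psi(x)\|=\|z\|$ exactly. For small $y$, the map $y\mapsto z$ has an inverse $y=\Xi(x,z)$ that is smooth in $(x,z)$, with $\Xi(x,0)=0$. Changing variables,
\[
L_\ep f(x)=\frac{n-1}{n\ep^2}\int_{\R^m}\eta(\|z\|)\,g_{\ep z}(x)\,q_{\ep z}(x)\,dz,\qquad g_z(x)=f(x)-f(x+\Xi(x,z)).
\]
Here $q_z(x)$ is $p(x+\Xi(x,z))$ times a smooth Jacobian, so it is $C^{s-1}$ in $(x,z)$.

For small $z$, the maps $x\mapsto x+\Xi(x,z)$ are diffeomorphisms with uniformly bounded derivatives. So the first two $z$-derivatives of $g_z$ have $H^{k-2}$ norm at most $C\|f\|_{H^k}$. As $g_0=0$, Taylor's theorem gives
\[
\|g_z\|_{H^{k-2}}\le C\|z\|\|f\|_{H^k},\quad
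\|g_z+g_{-z}\|_{H^{k-2}}\le C\|z\|^2\|f\|_{H^k},\quad
\|q_z-q_{-z}\|_{C^{k-2}}\le C\|z\|.
\]
Symmetrize the integral in $z$, and use $g_zq_z+g_{-z}q_{-z}=(g_z+g_{-z})q_z-g_{-z}(q_z-q_{-z})$.
\end{proof}

\section{Fluctuations of the resolvent}\label{app:fluct}

In this section we assume Model~\ref{mod:man} and prove Proposition~\ref{prop:fluct}. We first prove a regularity estimate on the graph, and then use it to bound the effect of deleting a point.

\subsection{Decay of oscillations}

Let $\alpha=1-1/(4s+2)$, which lies in $(1/2,1)$. For a vector $v$ and a center $x$, put $\osc(r)=r^{-m/2}\inf_{t\in\R}\|v-t\|_{B(x,r)}$. Note that $\osc(r')\le(r/r')^{m/2}\osc(r)$ for $r'\le r$.

\begin{lemma}\label{lem:decay}
There are $\theta,\delta_0\in(0,1/2)$ such that the following holds whenever $\delta\le\delta_0$, $r\le\delta_0$ and $\ep\le\delta_0r$. For every $\delta$-regular set, every center $x$ and every vector $v$,
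\[
\osc(\theta r)\le\theta^\alpha\osc(r)+\delta_0^{-1}r^{2-m/2}\|Lv\|_n .
\]
\end{lemma}

\begin{proof}
Fix $\theta\le1/16$, to be chosen at the end, and suppose that no $\delta_0$ works. Then there is a sequence of counterexamples along which $\delta$, $r$ and $e:=\ep/r$ tend to $0$. We suppress its index. After subtracting a constant from $v$ and rescaling $v$,
\[
\osc(r)=r^{-m/2}\|v\|_{B(x,r)}=1,\qquad\osc(\theta r)>\theta^\alpha,\qquad r^{2-m/2}\|Lv\|_n\to0 .
\]
We may also assume that $p(x)\to p_*>0$. Constants below do not depend on $\theta$.

\emph{Step 1: energy bound.} Let $\zeta$ be a $(C/r)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B(x,r/2)$ and to $0$ outside $B(x,3r/4)$. Sum the identity
\[
(\zeta_iv_i-\zeta_jv_j)^2=(v_i-v_j)(\zeta_i^2v_i-\zeta_j^2v_j)+v_iv_j(\zeta_i-\zeta_j)^2
\]
against $W_{ij}$. With Lemma~\ref{lem:reg}(i), this gives
\[
\En_{B(x,r/2)}(v)\le\En(\zeta v)\le\dotp{Lv}{\zeta^2v}_n+Cr^{-2}\|v\|_{B(x,r)}^2\le Cr^{m-2}.
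\]

\emph{Step 2: compactness.} Split each cell into pieces of equal $P$-mass, one for each point in the cell, and let $T$ send each piece to its point. Then $\|Ty-y\|\le\delta\ep$. Also, $T$ pushes a measure $\wh P$ with $|d\wh P/dP-1|\le\delta$ forward to $n^{-1}\sum_i\delta_{X_i}$.

Give $y\in B(x,r)$ the coordinate $z\in\R^m$ obtained by projecting $(y-x)/r$ onto the tangent space at $x$. Let $y(z)$ be the inverse map, and let $B_\rho$ denote the centered ball of radius $\rho$ in $\R^m$. Uniformly on $B_{1/3}$, we have $\|y(z)-y(z')\|=(1+o(1))r\|z-z'\|$, and $\wh P$ has density $(p_*+o(1))r^m$ in these coordinates. Put $\hat v(z)=v(Ty(z))$. Then $\|\hat v\|_{L^2(B_{1/3})}\le C$. By Step 1 and Lemma~\ref{lem:reg}(iii),
\begin{equation}\label{eq:resc}
\iint_{z,z'\in B_{1/3},\ \|z-z'\|\le2e}(\hat v(z)-\hat v(z'))^2\,dz\,dz'\le Ce^{m+2}.
\end{equation}
For $\|\tau\|\le e$, compare both $\hat v(z)$ and $\hat v(z+\tau)$ with the average of $\hat v$ over $z+B_e$. This shows that translation by $\tau$ changes $\hat v$ by at most $Ce$ in $L^2(B_{0.3})$. Chaining such translations gives $\|\hat v(\cdot+\tau)-\hat v\|_{L^2(B_{1/4})}\le C(\|\tau\|+e)$ for $\|\tau\|\le1/20$. Since $e\to0$, the Kolmogorov--Riesz theorem gives a subsequence with $\hat v\to v_*$ in $L^2(B_{1/4})$.

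\emph{Step 3: the limit is harmonic.} Let $\chi\in C_c^\infty(B_{1/4})$, viewed as a function on $\X$ through the coordinates. Since $\|\chi\|_n=O(r^{m/2})$, we have $r^{2-m}\dotp{Lv}\chi_n\to0$. On the other hand, writing the energy as an integral against $\wh P\otimes\wh P$,
\[
r^{2-m}\dotp{Lv}\chi_n=\frac1{2e^{m+2}}\iint(\hat v(z)-\hat v(z'))\,\Gamma(z,z')\,dz\,dz',
\]
where
\[
\Gamma(z,z')=(p_*^2+o(1))\,\eta\bigl(\|Ty(z)-Ty(z')\|/\ep\bigr)\bigl(\chi(Ty(z))-\chi(Ty(z'))\bigr).
\]
Let $\Gamma_0(z,z')=p_*^2\,\eta(\|z-z'\|/e)(\chi(z)-\chi(z'))$. Both functions are $O(e)$ and are supported in the region of integration of \eqref{eq:resc}. The map $T$ moves coordinates by at most $\delta e$, and $\eta$ is Lipschitz away from $1$. So $\Gamma-\Gamma_0=o(e)$ uniformly outside a shell on which $\|z-z'\|/e=1+o(1)$. Hence $\iint(\Gamma-\Gamma_0)^2=o(e^{m+2})$.

By \eqref{eq:resc} and Cauchy--Schwarz, replacing $\Gamma$ by $\Gamma_0$ changes the expression by $o(1)$. After the replacement it equals
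\[
p_*^2\int\hat v(z)\,e^{-m-2}\!\int\eta(\|z-z'\|/e)(\chi(z)-\chi(z'))\,dz'\,dz
\;\longrightarrow\;-\frac{p_*^2}2\Bigl(\int\eta(\|z\|)z_1^2\,dz\Bigr)\int v_*\Delta\chi .
\]
Thus $\int v_*\Delta\chi=0$ for every $\chi$, and $v_*$ is harmonic on $B_{1/4}$.

\emph{Step 4: conclusion.} Since $\|v_*\|_{L^2(B_{1/4})}\le C$, we have $\|\nabla v_*\|\le C$ on $B_{1/8}$. Therefore
\[
\limsup\,\osc(\theta r)\le C\theta^{-m/2}\|v_*-v_*(0)\|_{L^2(B_{2\theta})}\le C_*\theta .
\]
Choosing $\theta$ with $C_*\theta<\theta^\alpha$ gives a contradiction.
\end{proof}

\subsection{Deleting one point}

Let $L^{(j)}$, $R^{(j)}$ and $A^{(j)}$ be the operators for the design with $X_j$ deleted. Let $u_{-j}$ be $u$ without its $j$th entry, and put $D_ju=(Ru)_{-j}-R^{(j)}u_{-j}$.

\begin{lemma}\label{lem:delete}
On $\G$, every $u\in\R^n$ satisfies
\[
\sum_j\|D_ju\|_n^2\le C\omega^2\dotp{LRu}u_n\le C\omega^2\min\{\En(u),h^{-2}\|u\|_n^2\}.
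\]
\end{lemma}

\begin{proof}
Put $\beta=\min\{\alpha,2-m/2\}$, so that $\kappa=2-2\beta$, and put $\Theta=h^{-m/2}(\ep/h)^\beta$.

\emph{Step 1: local bounds on the resolvent.} Let $v=R^{(j)}g$ with $\|g\|_n\le1$, and take $X_j$ as the center. Then $\|v\|_n\le1$ and $\|L^{(j)}v\|_n\le h^{-2}$. So $\osc(r)\le h^{-m/2}$ for $r\ge h$. As long as $\theta^kh\ge\ep/\delta_0$, Lemma~\ref{lem:decay} gives
\[
\osc(\theta^{k+1}h)\le\theta^\alpha\osc(\theta^kh)+Ch^{-m/2}\theta^{k(2-m/2)} .
\]
Since $\alpha\ne2-m/2$, this recursion yields $\osc(r)\le Ch^{-m/2}(r/h)^\beta$ for all $\ep\le r\le2h$.

Let $\bar v_r$ be the mean of $v$ on $B(X_j,r)$. By Lemma~\ref{lem:reg}(i), $|\bar v_r-\bar v_{2r}|\le C\osc(2r)$, and $|\bar v_r|\le Ch^{-m/2}$ for $h\le r\le2h$. Sum over dyadic radii, using $(r/h)^\beta\le2(r/h)^{\beta-1}$ and $\beta<1$. With $\bar v=\bar v_{2\ep}$ we obtain
\begin{equation}\label{eq:local}
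\|v-\bar v\|_{B(X_j,2\ep)}\le C\ep^{m/2}\Theta,\qquad|\bar v|\le C\Theta h/\ep .
\end{equation}

\emph{Step 2: duality.} Let $y=Ru$, and for $i\ne j$ put $b^{(j)}_i=h^2(n\ep^{m+2})^{-1}W_{ij}(y_i-y_j)$. The equation $(I+h^2L)y=u$ gives $(I+h^2L^{(j)})y_{-j}=u_{-j}-b^{(j)}$. Hence $D_ju=-R^{(j)}b^{(j)}$. The vector $b^{(j)}$ is supported in $B(X_j,2\ep)$, and its entries sum to $-h^2(Ly)_j=-(Au)_j$. For $g$ and $v$ as in Step 1, \eqref{eq:local} gives
\[
|\dotp{D_ju}g_n|=|\dotp{b^{(j)}}v_n|\le C\ep^{m/2}\Theta\|b^{(j)}\|_n+C\Theta\,\frac h\ep\,\frac{|(Au)_j|}n .
\]
Take the supremum over $g$, square, and sum over $j$. Since $\sum_j\|b^{(j)}\|_n^2\le Ch^4(n\ep^{m+2})^{-1}\En(Ru)$,
\[
\sum_j\|D_ju\|_n^2\le C\,\frac{\Theta^2h^4}{n\ep^2}\bigl(\En(Ru)+h^{-2}\|Au\|_n^2\bigr).
\]
The fraction equals $\omega^2$, and the bracket equals $\dotp{LRu}u_n$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:fluct}.}
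The Efron--Stein inequality states that $\Var F\le\sum_j\E(F-F_j)^2$ whenever $F$ is a function of independent variables and $F_j$ does not depend on the $j$th of them. Apply it to $(Rf)_1$, conditionally on $X_1$, with $F_j=(R^{(j)}f_{-j})_1$. By exchangeability,
\[
\|(I-Q)RJf\|_\Hs^2\le\sum_{j\ge2}\E(D_jf)_1^2=\E\sum_j\|D_jf\|_n^2 .
\]
On $\G$, use Lemma~\ref{lem:delete} and \ref{S1}. On $\G^c$ the sum is at most $4n\|f\|_n^2$. By \eqref{eq:bad}, this contributes at most $C\omega^2\|f\|_{L^2}^2$. \qed

\section{Regularity of the averaged resolvent}\label{app:avg}

In this section we prove Proposition~\ref{prop:avg}. Since $\|Au\|_n^2\le h^2\En(u)$ for every $u$, \ref{S1} gives
\begin{equation}\label{eq:first}
\|AJf\|_\Hs\le Ch\|f\|_{H^1}
\end{equation}
for any kernel. This settles $k=0$, so let $s\ge2$. By density we may assume that $f$ is smooth.

\emph{Step 1: vector fields that preserve $P$.} Suppose that $m\ge2$. In a chart, let $\varrho$ be the Lebesgue density of $P$, which is positive and $C^{s-1}$. For $i\ne l$, take a smooth compactly supported $\chi$ that equals $x_l$ near a given point, and set
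\[
V=\varrho^{-1}\bigl((\partial_l\chi)\,\partial_i-(\partial_i\chi)\,\partial_l\bigr).
\]
Then $V=\varrho^{-1}\partial_i$ near that point, and $\int Vg\,dP=0$ for every $g\in C^1(\X)$. If $m=1$, the arclength derivative divided by $p$ has the same two properties.

By compactness, finitely many such fields give all coordinate directions near every point. For a word $I$ in these fields, let $V_I$ be their composition. Then for $k\le s-1$,
\begin{equation}\label{eq:norms}
\|g\|_{H^k}\le C\sum_{|I|\le k}\|V_Ig\|_{L^2},\qquad\sum_{|I|\le k}\|V_If\|_{H^1}\le C\|f\|_{H^{k+1}} .
\end{equation}

\emph{Step 2: differentiating the average.} Lift $V$ to the field ${\bf V}=\sum_{i\le n}V^{(i)}$ on $\X^n$, where $V^{(i)}$ acts on the $i$th point. By \ref{K2}, $AJf$ is a $C^{s-1}$ function on $\X^n$. When ${\bf V}$ is applied to a $C^1$ function and $X_2,\dots,X_n$ are integrated out, the terms with $i\ge2$ vanish by Step 1. Therefore
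\begin{equation}\label{eq:commute}
V_I\bar Af=J^*{\bf V}_I(AJf),\qquad|I|\le s-1 .
\end{equation}

\emph{Step 3: differentiating the Laplacian.} Let $\iota:\X\to\R^d$ be the inclusion. For $|I|\le s-1$, the function $V_I\iota$ is $C^1$ and hence Lipschitz. So
\[
{\bf V}_I\,\frac{X_i-X_j}\ep=\frac{V_I\iota(X_i)-V_I\iota(X_j)}\ep
\]
is bounded by a constant when $\|X_i-X_j\|\le\ep$. The chain rule and \ref{K2} give $|{\bf V}_IW_{ij}|\le C\1\{\|X_i-X_j\|\le\ep\}$. In particular, no power of $\ep$ is lost.

The matrix $L_I:={\bf V}_IL$ is the Laplacian with the signed symmetric weights ${\bf V}_IW_{ij}$. On $\G$, Cauchy--Schwarz and Lemma~\ref{lem:reg}(iii) give $|\dotp{L_Iu}v_n|\le C\En(u)^{1/2}\En(v)^{1/2}$. We also have $\En(R^{1/2}v)\le h^{-2}\|v\|_n^2$ and $\En(Ru)\le\En(u)$. So on $\G$,
\begin{equation}\label{eq:form}
\|R^{1/2}h^2L_IR^{1/2}\|\le C,\qquad\|R^{1/2}h^2L_IRu\|_n\le Ch\,\En(u)^{1/2}.
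\end{equation}
For every design, $\|L_I\|\le C\ep^{-m-2}\le Cn^3$.

\emph{Step 4: conclusion.} We have ${\bf V}R=-R(h^2{\bf V}L)R$ and ${\bf V}Jf=JVf$. Let $|I|\le k$. By the Leibniz rule, ${\bf V}_I(AJf)$ is the sum of $AJV_If$ and boundedly many terms of the form
\[
\pm R(h^2L_{I_1})R\cdots(h^2L_{I_q})R\,JV_{I_0}f,\qquad1\le q\le k,\quad|I_0|+\dots+|I_q|\le k .
\]
On $\G$, \eqref{eq:form} bounds the empirical norm of such a term by $Ch\,\En(V_{I_0}f)^{1/2}$. By \eqref{eq:bad}, its restriction to $\G^c$ has $\Hs$-norm at most $Cn^{3s}n^{-5s}\|V_{I_0}f\|_P\le Ch\|V_{I_0}f\|_P$. Together with \ref{S1}, \eqref{eq:first} and \eqref{eq:norms}, this gives $\|{\bf V}_I(AJf)\|_\Hs\le Ch\|f\|_{H^{k+1}}$. The proposition now follows from \eqref{eq:commute} and \eqref{eq:norms}. \qed

\section{Upper bound on the bias}\label{app:upper}

In this section we prove Proposition~\ref{prop:upper}. If $K<K_0$ then $\Bias\le C\le Ch^{2s}$, so assume that $K\ge K_0$. Put $\omega'=\omega$ under \ref{K2}, and $\omega'=\omega\bigl(1+h(n\ep^{m+2})^{-1/2}\bigr)$ otherwise. We must show that $\Bias\le C(h^s+\omega')^2$.

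\subsection{Manifold domain}

On $\G$ we have $\lambda_{K+1}\ge ch^{-2}$, so $\|(I-\Pi)f\|_n\le C\|A^sf\|_n$. By \eqref{eq:bad}, it suffices to prove
\begin{equation}\label{eq:As}
\|A^sJf\|_\Hs\le C(h^s+\omega')\|f\|_{H^s}.
\end{equation}

\paragraph{Smooth kernels.}
We have $AJ=J\bar A-(I-Q)RJ$. Applying this $s$ times,
\[
A^sJf=J\bar A^sf-\sum_{k=0}^{s-1}A^{s-1-k}(I-Q)RJ\bar A^kf .
\]
Proposition~\ref{prop:avg} gives $\|\bar A^kf\|_{H^{s-k}}\le Ch^k\|f\|_{H^s}$ for $k\le s$. So the first term has norm at most $Ch^s\|f\|_{H^s}$. Since $\|A\|\le1$, Proposition~\ref{prop:fluct} bounds each of the others by $C\omega\|f\|_{H^s}$.

\paragraph{General kernels.}
Let $s\ge2$, and write
\begin{equation}\label{eq:split}
AJf=h^2RJL_\ep f+h^2R\xi_f .
\end{equation}
Apply $I-Q$ to this identity. Proposition~\ref{prop:fluct} and Lemma~\ref{lem:nonlocal} give
\[
\|(I-Q)h^2R\xi_f\|_\Hs\le C\omega\|f\|_{H^1}+C\omega h\|L_\ep f\|_{L^2}\le C\omega\|f\|_{H^2}.
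\]
Next, $Q\xi_f=0$, and $\|QR(I-Q)\|=\|(I-Q)RQ\|\le C\omega/h$ by Proposition~\ref{prop:fluct}. So \eqref{eq:xi} gives
\[
\|Qh^2R\xi_f\|_\Hs\le C\omega h(n\ep^{m+2})^{-1/2}\|f\|_{H^1}.
\]
Thus the last term of \eqref{eq:split} has norm at most $C\omega'\|f\|_{H^2}$. Applying $A^{k-1}$ to \eqref{eq:split}, for $2\le k\le s$, we get
\[
\|A^kJf\|_\Hs\le h^2\|A^{k-2}JL_\ep f\|_\Hs+C\omega'\|f\|_{H^2}.
\]
By Lemma~\ref{lem:nonlocal} and induction, $\|A^kJf\|_\Hs\le C(h^k+\omega')\|f\|_{H^k}$ for all $k\le s$. The base cases are $k=0$, which is trivial, and $k=1$, which is \eqref{eq:first}. This proves \eqref{eq:As}.

\subsection{Flat Euclidean domain}

Let $f\in H_0^s(\X)$ with $\|f\|_{H^s}\le1$. Choose a smooth convex closed hypersurface $\wt\X\subset\R^{d+1}$ with a flat face that contains a neighborhood of the closure of $\X$. Choose a positive, Lipschitz, $C^{s-1}$ probability density on $\wt\X$ that equals $qp$ on $\X$, for some $q\in(0,1)$. This is an instance of Model~\ref{mod:man}, which we consider with sample size $\tilde n=\lceil n/q\rceil$. Its objects carry a tilde, and $\delta_0$ is taken from it.

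Let $Z$ be the number of the $\tilde n$ points that fall in $\X$, and let $\E_k$ denote expectation given $Z=k$. Under $\E_n$, the points in $\X$ form a sample of size $n$ from $P$. We take them as our design.

\emph{Step 1: a local filter.} Let $\lambda_*=C\ep^{-2}$ bound both $\|L\|$ and $(\tilde n/n)\|\wt L\|$ on $\G\cap\wt\G$. Choose an integer $N\le Ch/\ep$ such that $N^2\lambda_{K+1}\ge2\lambda_*$ on $\G$. For $\lambda=\lambda_*\sin^2t$, define
\[
\phi(\lambda)=1-\Bigl(\frac{\sin Nt}{N\sin t}\Bigr)^2=\frac1{N^2}\sum_{j,l=1}^N\bigl(1-\cos2(j-l)t\bigr).
\]
This is a polynomial in $\lambda$ of degree less than $N$. The first expression shows that $\phi\ge1/2$ on $[\lambda_{K+1},\lambda_*]$. The two expressions together show that $0\le\phi(\lambda)\le\min\{1,2N^2\lambda/\lambda_*\}\le C\min\{1,h^2\lambda\}$ on $[0,\lambda_*]$.

Each application of $L$ spreads the support of a vector by at most $\ep$, and $sN\ep\le C_1h$. Let $g=\zeta f$, where $\zeta$ is a smooth cutoff that vanishes within $2C_1h$ of $\partial\X$, equals $1$ beyond distance $4C_1h$, and has $k$th derivatives of size $O(h^{-k})$. By \ref{S3},
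\[
\|f-g\|_{L^2}\le Ch^s,\qquad\|g\|_{H^s(\wt\X)}\le C,
\]
where $g$ is extended by zero. Computing $\phi(L)^sg$ involves no point within $C_1h$ of $\partial\X$. So this vector, extended by zero, equals $\phi((\tilde n/n)\wt L)^sg$. On $\G\cap\wt\G$ it follows that
\begin{equation}\label{eq:transfer}
\|(I-\Pi)g\|_n\le2^s\|\phi(L)^sg\|_n\le C\|\wt A^sg\|_{\tilde n}.
\end{equation}

\emph{Step 2: fixing the number of points in $\X$.} Let $F(k)^2=\E_k\|\wt A^sg\|_{\tilde n}^2$. By \eqref{eq:As}, $\E F(Z)^2\le C(h^s+\omega')^2$. By Chebyshev's inequality, $|Z-n|\le2\sqrt{\tilde n}$ with probability at least $1/2$. So $F(k_*)\le C(h^s+\omega')$ for some $k_*$ in this range. We now move from $k_*$ to $n$.

For $k$ in this range, $\Pb(Z=k)\ge cn^{-1/2}$, so \eqref{eq:bad} gives
\begin{equation}\label{eq:badk}
\E_k\bigl[\|g\|_{\tilde n}^2\1_{\wt\G^c}\bigr]\le Cn^{1/2-10s}.
\end{equation}
Given $Z=k$, any two of the points have a bounded joint density. Hence $\E_k\wt\En(g)\le C$ by \ref{S1}. By telescoping,
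\[
(\wt A^sg)_{-j}-(\wt A^{(j)})^sg_{-j}=-\sum_{l=0}^{s-1}(\wt A^{(j)})^{s-1-l}\,\wt D_j(\wt A^lg),
\]
and $\wt\En(\wt A^lg)\le\wt\En(g)$. Lemma~\ref{lem:delete} and \eqref{eq:badk} therefore give
\begin{equation}\label{eq:sens}
\E_k\sum_j\bigl\|(\wt A^sg)_{-j}-(\wt A^{(j)})^sg_{-j}\bigr\|_{\tilde n}^2\le C\omega^2 .
\end{equation}

Let $F'(k)$ be the analogue of $F(k)$ for $k$ points inside $\X$ and $\tilde n-k-1$ points outside, still with normalization $\tilde n$. Such a design arises in two ways: delete a uniformly chosen inside point when $Z=k+1$, or delete a uniformly chosen outside point when $Z=k$. In both cases the deleted point is chosen among at least $cn$. So the $j$th summand of \eqref{eq:sens} has mean at most $C\omega^2/n$, and dropping the $j$th entry removes at most a fraction $C/n$ of the expected squared norm. For $l\in\{k,k+1\}$ this gives
\[
|F(l)-F'(k)|\le C\omega n^{-1/2}+CF(l)/n .
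\]
Hence $F(k')\le(1+C/n)F(k)+C\omega n^{-1/2}$ for neighboring $k,k'$ in the range. After $O(\sqrt n)$ steps we obtain $F(n)\le C(h^s+\omega')$.

Finally, take $\E_n$ of the square of \eqref{eq:transfer}, and use \eqref{eq:bad} and \eqref{eq:badk} off $\G\cap\wt\G$. Since $\E\|f-g\|_n^2\le Ch^{2s}$, we conclude that $\E\|(I-\Pi)f\|_n^2\le C(h^s+\omega')^2$. \qed

\section{Lower bound on the bias}\label{app:lower}

In this section we prove Proposition~\ref{prop:lower}. The argument is the same in both models.

\emph{Step 1: the classical term.} Take the bumps of \ref{S4} with $N=2K$. For small $c_0$ their scale $r$ exceeds $\ep$, so no edge joins two supports. On $\G$ we have $\|\psi_\nu\|_n^2\ge c/K$ and $\En(\psi_\nu)\le CK^{2/m-1}$. The min-max principle gives
\begin{equation}\label{eq:eigup}
\lambda_K\le CK^{2/m}\quad\text{on }\G .
\end{equation}
For independent uniform signs $\sigma_\nu$, let $f_\sigma=\sum_\nu\sigma_\nu\psi_\nu$, so that $\|f_\sigma\|_{H^s}\le CK^{s/m}$. The $2K$ vectors $\psi_\nu$ are orthogonal and $\Pi$ has rank $K$. So on $\G$,
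\[
\E_\sigma\|(I-\Pi)f_\sigma\|_n^2=\sum_\nu\|(I-\Pi)\psi_\nu\|_n^2\ge K\min_\nu\|\psi_\nu\|_n^2\ge c .
\]
Therefore $\Bias\ge cK^{-2s/m}\ge c\ep^{2s}$. Since $\ep^{2-m}/n\le\ep^2$, this completes the proof when $s=1$. Now let $s\ge2$.

\emph{Step 2: the size of the noise.} Fix a nonconstant $f\in C_c^\infty(\X)$, and write $\xi=\xi_f$ and $\Sigma^2=(n\ep^{m+2})^{-1}$. Let $X_1$ lie in a ball on which $\|\nabla f\|$ is bounded below. Given $X_1$, the variable $W_{12}(f(X_1)-f(X_2))$ has second moment at least $c\ep^{m+2}$, and squared mean at most $C\ep^{2m+2}$. By \eqref{eq:xi}, $\|\xi\|_\Hs\asymp\Sigma$. The entries of $\xi$ are at most $C\ep^{-m-1}\le Cn^2$ in absolute value, so $\|\1_\G\xi\|_\Hs\asymp\Sigma$ as well.

\emph{Step 3: the low eigenvectors miss the noise.} Let $\ell=\Lambda\ep$, for a constant $\Lambda\ge2$ to be chosen. Partition $\X$ into the Voronoi cells $U$ of a maximal $\ell$-separated set. Let $S$ be the orthogonal projection onto vectors that are constant on each cell. On $\G$, Lemma~\ref{lem:reg}(ii) gives $\|(I-S)v\|_n^2\le C\ell^2\En(v)$. By \eqref{eq:eigup}, $\|(I-S)\Pi\|\le C\Lambda c_0$. Thus on $\G$,
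\begin{equation}\label{eq:Pixi}
\|\Pi\xi\|_n\le\|S\xi\|_n+C\Lambda c_0\|\xi\|_n,\qquad\|S\xi\|_n^2\le C\ell^{-m}\sum_U\dotp\xi{\1_U}_n^2 .
\end{equation}

Let $k(x,y)=\ep^{-m-2}\eta(\|x-y\|/\ep)(f(x)-f(y))$, so that $|k(x,y)|\le C\ep^{-m-1}\1\{\|x-y\|\le\ep\}$. Then
\[
\dotp\xi{\1_U}_n=\frac1{n^2}\sum_{i\ne j}\Phi(X_i,X_j),\qquad
\Phi(x,y)=\1_U(x)\Bigl(k(x,y)-\int k(x,\cdot)\,dP\Bigr).
\]
The function $\Phi$ has mean zero in its second argument. So $\E[\Phi(X_i,X_j)\Phi(X_{i'},X_{j'})]=0$ unless $j=j'$ or $(i',j')=(j,i)$. This gives
\[
\E\dotp\xi{\1_U}_n^2\le\frac1n\,\E\Bigl(\int_Uk(x,X_2)\,dP(x)\Bigr)^2+\frac2{n^2}\,\E\,\Phi(X_1,X_2)^2
\le C\ell^m\Bigl(\frac1{n\ep^2}+\frac1{n^2\ep^{m+2}}\Bigr)\le\frac{C\ell^m}{n\ep^2}.
\]
There are $O(\ell^{-m})$ cells, so $\|\1_\G S\xi\|_\Hs^2\le C\Lambda^{-m}\Sigma^2$. Choose first $\Lambda$ large and then $c_0$ small. Then \eqref{eq:Pixi} and Step 2 give
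\[
\|\1_\G(I-\Pi)\xi\|_\Hs\ge c\Sigma .
\]

\emph{Step 4: conclusion.} Since $\Pi$ commutes with $L$,
\[
(I-\Pi)\xi=L(I-\Pi)Jf-(I-\Pi)JL_\ep f .
\]
As $\|L\|\le C\ep^{-2}$ on $\G$, the first term restricted to $\G$ has $\Hs$-norm at most $C\ep^{-2}\Bias^{1/2}$. For the second, $\|L_\ep f\|_{H^{s-2}}\le C$ by Lemma~\ref{lem:nonlocal}. By \ref{S2}, we can write $L_\ep f=g_1+g_2$ with $\|g_1\|_{H^s}\le C\ep^{-2}$ and $\|g_2\|_{L^2}\le C\ep^{s-2}$. Under Model~\ref{mod:flat}, multiply both parts by a fixed cutoff in $C_c^\infty(\X)$ that equals $1$ on the support of $L_\ep f$, so that $g_1\in\mathcal F^s$. Therefore
\[
c\Sigma\le C\ep^{-2}\bigl(\Bias^{1/2}+\ep^s\bigr)\le C\ep^{-2}\Bias^{1/2},
\]
where the last step uses Step 1. Hence $\Bias\ge c\ep^4\Sigma^2=c\,\ep^{2-m}/n$. \qed

\section{Proof of Main Results}

\subsection{Estimation results}

\paragraph{Proof of Theorem~\ref{thm:est}.}
The lower bound follows from \eqref{eq:bv} and Proposition~\ref{prop:lower}. Under either additional hypothesis, Proposition~\ref{prop:upper} gives $\Bias\le C(K^{-2s/m}+\omega^2)$. If $m\ge3$, then $\omega^2=\ep^{2-m}/n$. If $m\le2$, then $\kappa=1/(2s+1)$ and $\ep\ge1/n$, so
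\[
\omega^2\le\frac{\ep^{-\kappa}}n\le n^{-2s/(2s+1)}\le n^{-2s/(2s+m)}\le\frac Kn+K^{-2s/m}.
\]
In both cases \eqref{eq:bv} gives the upper bound.

For the remark on dense graphs, let $s\ge2$ and $1/n\le\ep^{2(s-1)+m}$. Then $n\ep^{m+2}\ge1$, and \eqref{eq:omega} gives $\omega^2\le h^{2s}(\ep/h)^{2(s-1)+m-\kappa}\le h^{2s}$. \qed

\paragraph{Proof of Corollary~\ref{cor:est}.}
The choice $K=\lfloor n^{m/(2s+m)}\rfloor$ satisfies \ref{P1}, and Theorem~\ref{thm:est} gives the upper bound. The theorem also gives the lower bound for every $K\le(c_0/\ep)^m$. For larger $K$, we have $\Risk\ge K/n\ge(c_0/\ep)^m/n$, which is at least a constant times each of the two terms. For $m\le2$ the second term is negligible. For $m\ge3$ it is $O(n^{-2s/(2s+m)})$ exactly when $\ep\gtrsim\ep_\star$. Finally, $\ep_\star\le n^{-1/m}$ exactly when $s(m-2)\le m$. \qed

\subsection{Testing results}

\paragraph{Proof of Theorem~\ref{thm:test}.}
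Given the design, $n\|\wh f\|_n^2$ is noncentral chi-squared with $K$ degrees of freedom and noncentrality $\gamma=n\|\Pi f_0\|_n^2$. Its mean is $K+\gamma$ and its variance is $2K+4\gamma$. By Chebyshev's inequality, the test has level $a$, and its conditional Type II error is at most $b/2$ once $\gamma\ge C(a,b)\sqrt K$. Write $\rho=\|f_0\|_P$. By \eqref{eq:sep}, it suffices to show that $\|\Pi f_0\|_n\ge\rho/6$ with probability at least $1-b/2$.

Let $\Lambda\ge2$ be a large constant with $\Lambda^m\ge K_0$, and put $r=\Lambda K^{-1/m}$. We choose the constant in \eqref{eq:sep} after $\Lambda$, and large in terms of it. Since $\rho\le CM$, \eqref{eq:sep} then forces $r\le1$, so that $n\ge K\ge\Lambda^m$. Let $g=S_rf_0$. By \ref{S2} and \eqref{eq:sep},
\[
\|f_0-g\|_P\le Cr^sM\le\rho/\Lambda,\qquad\|g\|_{H^1}\le C\rho/r,\qquad\|g\|_\infty\le Cr^{-m/2}\rho .
\]
In particular $\rho/2\le\|g\|_P\le2\rho$. With $C$ independent of $\Lambda$, we obtain
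\begin{align*}
\E\|f_0-g\|_n^2&\le\Lambda^{-2}\rho^2,\\
\Var\|g\|_n^2&\le\|g\|_\infty^2\|g\|_P^2/n\le C\Lambda^{-m}\rho^4,\\
\E\|(I-\Pi)g\|_n^2&\le CK^{-2/m}\,\E\,\En(g)+n^{-10s}\|g\|_P^2\le C\Lambda^{-2}\rho^2 .
\end{align*}
The last line uses Lemma~\ref{lem:reg}(iv), \eqref{eq:bad} and \ref{S1}. If $K=n$, its left side is zero.

For large $\Lambda$, the inequalities of Markov and Chebyshev show that with probability at least $1-b/2$,
\[
\|g\|_n\ge\rho/3,\qquad\|f_0-g\|_n\le\rho/12,\qquad\|(I-\Pi)g\|_n\le\rho/12 .
\]
On this event $\|\Pi f_0\|_n\ge\rho/6$ by the triangle inequality. \qed

\paragraph{Proof of Corollary~\ref{cor:test}.}
The upper bounds follow by substituting $K$ into \eqref{eq:sep}. In case (i), \ref{P1} can be met for large $n$ because $2/(4s+m)<1/m$.

The lower bound in (i) is the usual mixture argument \citep[cf.][]{ingster2009}. Take $N=\lfloor n^{2m/(4s+m)}\rfloor\le n$ in \ref{S4}. For a small constant $t$, let $f_\sigma=\tau\sum_\nu\sigma_\nu\psi_\nu$ with $\tau=tN^{-s/m}$ and independent uniform signs $\sigma_\nu$. Then $\|f_\sigma\|_{H^s}\le M$ and $\|f_\sigma\|_P^2\asymp\tau^2$. The likelihood ratio of the mixture has second moment under the null equal to
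\[
\E_{\sigma,\sigma'}\Bigl(\int e^{f_\sigma f_{\sigma'}}dP\Bigr)^n
\le\E_{\sigma,\sigma'}\exp\Bigl(n\tau^2\sum_\nu\sigma_\nu\sigma'_\nu\|\psi_\nu\|_P^2+Cn\tau^4\Bigr)
\le e^{Cn^2\tau^4/N}\le e^{Ct^4}.
\]
For small $t$, the total variation distance between the mixture and the null is less than $1-a-b$. So no test has errors at most $a$ and $b$.

For (ii), take $N=\lceil n/t\rceil$ and $f_0=tN^{1/2-s/m}\psi_1$. For small $t$ we have $\|f_0\|_{H^s}\le M$, while $\|f_0\|_P^2\ge c(t)\,n^{-2s/m}$. With probability at least $1-Ct$, no design point falls in the support of $f_0$. So the total variation distance from the null is at most $Ct$, which is less than $1-a-b$ for small $t$. \qed

\end{document}
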